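\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\ch}{ch}
\newcommand{\AP}{\mathcal{A}_P}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\mb}{\mathbf{m}}
\newcommand{\grF}{\mathfrak{F}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}

\begin{center}
{\Large\bf Jucys--Murphy twists and convolution symmetries:\\[4pt]
a short proof of the intertwining theorem}

\bigskip
Claude. Autonomous unpublished manuscript
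\end{center}

\begin{abstract}
A short proof is given of the theorem of Guay-Paquet and Harnad that the
characteristic map, followed by fermionization, turns multiplication by
exponentials of power sums in the Jucys--Murphy elements into the action of
convolution symmetries on Fock space. The content eigenvalue theorem of Jucys
and Murphy, on which the original proof rests, is not assumed. It is read off
from the action of a central idempotent on the single word
$1^{\lambda_1}2^{\lambda_2}\cdots$. The only property of the Schur function
$S_\lambda$ that enters is that its leading monomial is $x^\lambda$. No
irreducible representation is constructed, no branching rule is used and no
determinant is evaluated.
\end{abstract}

\section{Introduction}

Several families of Hurwitz numbers have generating series that are 2D Toda
$\tau$-functions of hypergeometric type \cite{OS}. The best known are the
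double Hurwitz numbers \cite{Ok} and their monotone analogues \cite{GGN}.
Guay-Paquet and Harnad \cite{GH} traced these examples to a common source. An
abelian group $\AP$, built from the Jucys--Murphy elements $\JJ_b$, acts on the
centers of the group algebras $\Cb[S_n]$, and the group $\hat C$ of convolution
symmetries \cite{HO} acts on fermionic Fock space. Their main theorem says that
the fermionized characteristic map intertwines the two actions. A closely
related Fock space description of the power sums in the $\JJ_b$ had been found
by Lascoux and Thibon \cite{LT}; see \cite{Th} for a recent account.

All the difficulty of this theorem lies in one fact, which these works quote: a
symmetric polynomial in the $\JJ_b$ acts on the central idempotent $F_\lambda$
by its value at the contents of $\lambda$. Jucys \cite{Ju} and Murphy
\cite{Mu1} obtained this through Young's seminormal form, and Okounkov and
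Vershik \cite{OV} through an inductive analysis of the joint spectrum of the
$\JJ_b$. It also follows from the branching rule and the character values on
transpositions, or from a cancellation of rim hooks; see \cite{DG,Ga}. Two
shorter routes are known to us. One identifies the eigenvalue of
$\prod_b(N+\JJ_b)$ with a multiple of $S_\lambda(1^N)$ and applies the
hook-content formula. That formula is itself equivalent to the fact in question
(cf.\ \cite[\S3.14]{Pr}), and its usual proof specializes a determinant,
evaluates it and regroups the factors \cite[I.3, Examples 1 and 4]{Mac}. The
other constructs the Specht module, proves it irreducible, identifies its
character and computes the action of the $\JJ_b$ on a distinguished generator
\cite{Mu1,Mu2,Mat}.

The aim here is to prove the intertwining theorem with neither the product
formula nor the module. We let $S_n$ act on words. Since the trace of an
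idempotent is its rank, $F_\lambda$ kills a word exactly when the monomial of
that word is absent from $S_\lambda$. Hence it does not kill
$w=1^{\lambda_1}2^{\lambda_2}\cdots$, but it does kill every word obtained from
$w$ by lowering one letter. A two-line count then shows that $F_\lambda w$ is a
joint eigenvector of the $\JJ_b$, with the contents as eigenvalues. This count
is a version for words of a computation of Murphy. The simplification lies in
applying it directly to $F_\lambda$, so that one monomial of $S_\lambda$
replaces the theory that normally surrounds it.

The argument just outlined occupies Sections~\ref{sec:words}
and~\ref{sec:contents}. Sections~\ref{sec:fock} and~\ref{sec:intertwining}
define the two group actions and deduce Theorem~\ref{thm:main}, for both formal
and numerical values of the parameters. The only result quoted about characters
of $S_n$ is the Frobenius formula, which is already needed to define the
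intertwining map. Section~\ref{sec:examples} gives a worked case and recovers
the generating functions mentioned above.

\section{The characteristic map, content eigenvalues \\ and convolution symmetries}

\subsection{The characteristic map as a trace on words}
\label{sec:words}

Write $P_\mu$ and $S_\lambda$ for the power sum and Schur symmetric functions,
$C_\mu\in\Cb[S_n]$ for the sum of the permutations $g$ of cycle type
$\cyc(g)=\mu$, and $\chi_\lambda$ for the irreducible characters. The center
$\ZZ(\Cb[S_n])$ has the basis of orthogonal idempotents
\begin{equation}
F_\lambda=\frac1{h_\lambda}\sum_{|\mu|=n}\chi_\lambda(\mu)\,C_\mu,
\qquad h_\lambda:=\frac{n!}{\chi_\lambda(\mathrm{Id})},\qquad |\lambda|=n .
\end{equation}
The characteristic map is the linear map given by $\ch(g):=P_{\cyc(g)}/n!$. The
Frobenius formula \cite[I.7]{Mac}, which fixes the labelling of the characters
by partitions, reads
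\begin{equation}\label{frobenius}
\ch(F_\lambda)=S_\lambda/h_\lambda .
\end{equation}
We work in $n$ variables $x_1,\dots,x_n$ and order monomials lexicographically.
By definition $S_\lambda=\det(x_i^{\lambda_j+n-j})/\det(x_i^{n-j})$. The leading
monomial of each determinant is its diagonal term, so
\begin{equation}\label{leading}
S_\lambda=x^\lambda+\text{lower monomials},\qquad
x^\lambda:=x_1^{\lambda_1}\cdots x_n^{\lambda_n}.
\end{equation}

Let $W$ be the vector space with basis the words $u=u_1\cdots u_n$ in the
letters $1,\dots,n$, and let $S_n$ act by permuting positions. The
\emph{monomial} of $u$ is $x_{u_1}\cdots x_{u_n}$. The words with a given
monomial $x^{\mb}$ form one orbit; call their span $W_{\mb}$. A permutation $g$
fixes a word exactly when the word is constant on each cycle of $g$, so
\begin{equation}
\sum_{\mb}\tr(g\,|\,W_{\mb})\,x^{\mb}=P_{\cyc(g)}=n!\,\ch(g).
\end{equation}
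By linearity and \eqref{frobenius},
\begin{equation}
\sum_{\mb}\tr(F_\lambda\,|\,W_{\mb})\,x^{\mb}=\frac{n!}{h_\lambda}\,S_\lambda .
\end{equation}
An idempotent has trace zero only if it is zero. Moreover $F_\lambda$, being
central, kills either all the words in an orbit or none. Therefore, for every
word $u$,
\begin{equation}\label{criterion}
F_\lambda u\neq0\quad\Longleftrightarrow\quad
\text{the monomial of $u$ occurs in $S_\lambda$.}
\end{equation}

\subsection{Multiplication by symmetric polynomials in the Jucys--Murphy elements}
\label{sec:contents}

The Jucys--Murphy elements are $\JJ_b:=\sum_{a<b}(a\,b)$, for $1\le b\le n$.
They commute with one another, because $\JJ_b$ commutes with $S_{b-1}$. Each
element of $S_b$ arises in exactly one way from some $g\in S_{b-1}$: either as
$g$, with $b$ forming a new cycle, or as $g\,(a\,b)$, with $b$ inserted after
$a$ in an existing cycle. This gives Jucys' identity \cite{Ju}
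\begin{equation}
\prod_{b=1}^n(t+\JJ_b)=\sum_{g\in S_n}t^{\,\ell(\cyc(g))}\,g ,
\end{equation}
where $\ell$ is the number of parts. Thus the elementary symmetric polynomials
in the $\JJ_b$ are central, and hence so is
$G(\JJ):=G(\JJ_1,\dots,\JJ_n)$ for every symmetric polynomial $G$.

We now find its eigenvalues. Fix a partition $\lambda$ of $n$ and put
\begin{equation}
w:=\underbrace{1\cdots1}_{\lambda_1}\,\underbrace{2\cdots2}_{\lambda_2}\cdots,
\qquad v:=F_\lambda w .
\end{equation}
By \eqref{leading} and \eqref{criterion}, $v\ne0$.

Let position $b$ of $w$ hold the $j$-th copy of the letter $i$. For $k<i$, let
$w^{(k)}$ be $w$ with the letter in position $b$ changed to $k$. Its monomial
$x^\lambda x_k/x_i$ is higher than $x^\lambda$, so \eqref{leading} and
\eqref{criterion} give
\begin{equation}\label{killed}
F_\lambda w^{(k)}=0 .
\end{equation}
Let $D_{k\to i}$ be the linear operator on $W$ that sends a word to the sum of
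all words obtained from it by changing one letter $k$ into $i$. It treats all
positions alike, so it commutes with $S_n$. In $w^{(k)}$, changing the $k$ in
position $b$ restores $w$, while changing a $k$ in another position $a$ gives
$(a\,b)w$. Hence
\begin{equation}\label{change}
D_{k\to i}\,w^{(k)}=w+\sum_{a:\;w_a=k}(a\,b)\,w .
\end{equation}
The positions before $b$ consist of $j-1$ positions holding $i$, for which
$(a\,b)w=w$, and all the positions holding a letter $k<i$. Summing
\eqref{change} over the $i-1$ values of $k$, we get
\begin{equation}\label{key}
\JJ_b\,w=(j-1)\,w+\sum_{k<i}\bigl(D_{k\to i}\,w^{(k)}-w\bigr)
=(j-i)\,w+\sum_{k<i}D_{k\to i}\,w^{(k)} .
\end{equation}
Apply $F_\lambda$, which commutes with $\JJ_b$ and with $D_{k\to i}$. By
\eqref{killed} the last sum disappears, leaving
\begin{equation}\label{eigenvector}
\JJ_b\,v=(j-i)\,v .
\end{equation}

As $b$ runs from $1$ to $n$, the pair $(i,j)$ runs over the boxes of $\lambda$.
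So $G(\JJ)v=G(\cont(\lambda))\,v$, where $\cont(\lambda)$ is the multiset of
the numbers $j-i$. On the other hand $G(\JJ)$ is central, so
$G(\JJ)F_\lambda=\gamma F_\lambda$ for some scalar $\gamma$, and applying this
to $w$ gives $G(\JJ)v=\gamma v$. Since $v\neq0$, we have proved
\begin{equation}\label{contents}
G(\JJ)\,F_\lambda=G(\cont(\lambda))\,F_\lambda
\qquad\text{for every symmetric polynomial $G$.}
\end{equation}

\subsection{Convolution symmetries on fermionic Fock space}
\label{sec:fock}

We follow the conventions of \cite{GH}. The fermionic operators
$\psi_j,\psi_j^\dag$ are indexed by sites $j\in\Zb$, and $\psi_j\psi_j^\dag$ is
the occupation number of site $j$. The charge zero sector $\FF_0$ has a basis
$\ket{\lambda;0}$, indexed by all partitions, in which the occupied sites are
$\lambda_i-i$ for $i\geq1$. The vacuum occupies the sites $-i$, and normal
ordering subtracts the vacuum value.

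The group $\hat C$ consists of the diagonal operators
\begin{equation}
\hat C_\rho:=\exp\sum_{j\in\Zb}T_j\,\no{\psi_j\psi_j^\dag},
\qquad \rho_j=e^{T_j}.
\end{equation}
Occupation numbers are integers, so $\hat C_\rho$ does not depend on the choice
of the logarithms $T_j$, and $\hat C_\rho\hat C_{\rho'}=\hat C_{\rho\rho'}$.
Comparing the occupied sites of $\ket{\lambda;0}$ with those of the vacuum and
telescoping along each row gives
\begin{equation}\label{fermion}
\hat C_\rho\ket{\lambda;0}
=\prod_{i=1}^{\ell(\lambda)}\frac{\rho_{\lambda_i-i}}{\rho_{-i}}\;\ket{\lambda;0}
=\prod_{(i,j)\in\lambda}\frac{\rho_{j-i}}{\rho_{j-i-1}}\;\ket{\lambda;0}.
\end{equation}
Fermionization sends $S_\lambda$ to $\ket{\lambda;0}$. By \eqref{frobenius}, its
composite with $\ch$ is the linear isomorphism
\begin{equation}
\grF\colon\bigoplus_{n\ge0}\ZZ(\Cb[S_n])\to\FF_0,
\qquad F_\lambda\mapsto\frac1{h_\lambda}\ket{\lambda;0}.
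\end{equation}

\subsection{The group \texorpdfstring{$\AP$}{AP} and the homomorphism
\texorpdfstring{$\II$}{I}}
\label{sec:intertwining}

The group $\AP$ consists of the elements $G=e^{\sum_{i\ge0}\theta_iP_i}$, where
$P_i$ is evaluated as $\sum_b\JJ_b^{\,i}$; in particular $P_0$ is evaluated as
$n$. Such an element is determined by its \emph{weight} $r$, and weights
multiply when elements do:
\begin{equation}
r(\xi):=e^{\sum_{i\ge0}\theta_i\xi^i},\qquad
G(\JJ)=\prod_{b=1}^n r(\JJ_b).
\end{equation}
These expressions can be read formally or numerically. In either reading,
\eqref{contents} implies that $G(\JJ)$ is central and that
\begin{equation}\label{twist}
G(\JJ)\,F_\lambda=r_\lambda F_\lambda,\qquad
r_\lambda:=\prod_{(i,j)\in\lambda}r(j-i),
\end{equation}
as we now check.

In the formal reading, $\sum_i\theta_i\xi^i$ is a power series without constant
term in auxiliary variables (for instance the $\theta_i$ themselves), with
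coefficients polynomial in $\xi$. Scalars are extended accordingly, and
\eqref{twist} is \eqref{contents} applied to each coefficient.

In the numerical reading we allow any ratio $r=f_1/f_2$ of entire functions
without integer zeros, the $\theta_i$ being the Taylor coefficients of $\ln r$
at $0$. For an entire function $f$, formula \eqref{twist} for
$\prod_bf(\JJ_b)$ is the limit of \eqref{contents} along the Taylor polynomials
of $f$. If $f$ has no integer zeros, all the resulting eigenvalues are nonzero,
so $\prod_bf(\JJ_b)$ is invertible in the center. Taking the quotient for $f_1$
and $f_2$ gives \eqref{twist}. This covers the weights of \cite[\S2.5]{GH},
\begin{equation}
r(\xi)=e^{\theta_0}\prod_\alpha\frac1{1-z_\alpha\xi},\qquad
\theta_i=\frac1i\sum_\alpha z_\alpha^i\quad(i\ge1),
\end{equation}
for any finite or absolutely summable sequence of numbers $z_\alpha$ that are
not reciprocals of integers.

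Define $\II\colon\AP\to\hat C$ by $\II(G):=\hat C_\rho$, where
\begin{equation}\label{rho}
\rho_j:=\prod_{k=1}^{j}r(k)\quad(j\ge0),\qquad
\rho_j:=\prod_{k=j+1}^{0}r(k)^{-1}\quad(j<0).
\end{equation}
Thus $\rho_0=1$ and $\rho_j/\rho_{j-1}=r(j)$ for all $j\in\Zb$. We arrive at
the main theorem of \cite{GH}.

\begin{theorem}\label{thm:main}
The map $\II\colon\AP\to\hat C$ is a homomorphism, and
\begin{equation}
\grF\bigl(G(\JJ)\,A\bigr)=\II(G)\,\grF(A)
\end{equation}
for all $G\in\AP$ and all $A\in\bigoplus_{n\ge0}\ZZ(\Cb[S_n])$.
\end{theorem}

\begin{proof}
Each $\rho_j$ in \eqref{rho} is multiplicative in $r$, so $\II$ is a
homomorphism. By linearity we may take $A=F_\lambda$. Then the left side is
$r_\lambda h_\lambda^{-1}\ket{\lambda;0}$ by \eqref{twist}, and the right side
is the same vector by \eqref{fermion}. (For $n=0$ all products are empty.)
\end{proof}

\begin{remark}\small
The Frobenius formula serves only to name the partition. If $F$ is any
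primitive central idempotent of $\Cb[S_n]$, the argument of
Sections~\ref{sec:words} and~\ref{sec:contents} shows that $G(\JJ)$ acts on $F$
by the contents of the leading exponent of the symmetric polynomial $\ch(F)$.
No other coefficient of $S_\lambda$, and no formula for $h_\lambda$, is used.
\end{remark}

\section{Examples}
\label{sec:examples}

\subsection{The partition \texorpdfstring{$(2,2)$}{(2,2)}}

Here $w=1122$. We have $\JJ_1w=0$ and $\JJ_2w=w$, and \eqref{key} for $b=3,4$
reads
\begin{align}
\JJ_3w&=2112+1212=-w+D_{1\to2}(1112),\\
\JJ_4w&=2121+1221+1122=D_{1\to2}(1121).
\end{align}
The monomial $x_1^3x_2$ does not occur in $S_{(2,2)}$, so $F_{(2,2)}$ kills the
words $1112$ and $1121$. The eigenvalues on $F_{(2,2)}w$ are therefore
$0,1,-1,0$.

\subsection{Double and monotone Hurwitz numbers}

For completeness we recall how the applications in \cite{GH} follow. The
Frobenius formula is equivalent to
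$\sum_\mu P_\mu\otimes C_\mu=\sum_\lambda h_\lambda S_\lambda\otimes F_\lambda$.
Multiply the second factor by $G(\JJ)$, apply $\ch$ to it, and use
\eqref{twist}. In flow variables $\mathbf t,\mathbf s$, with
$P_k(\mathbf t)=kt_k$, this gives
\begin{equation}\label{tau}
\sum_{n\ge0}\frac1{n!}\sum_{|\mu|=|\nu|=n}N_G(\mu,\nu)\,
P_\mu(\mathbf t)P_\nu(\mathbf s)
=\sum_\lambda r_\lambda\,S_\lambda(\mathbf t)S_\lambda(\mathbf s),
\end{equation}
where $N_G(\mu,\nu)$ is the sum of the coefficients in $G(\JJ)C_\mu$ of the
permutations of type $\nu$. The right side is the hypergeometric 2D Toda
$\tau$-function attached to $\II(G)$, at charge zero \cite{OS,HO}.

For $r(\xi)=qe^{\beta\xi}$ we have $\rho_j=q^je^{\beta j(j+1)/2}$. The
coefficient of $q^n\beta^d/d!$ in $N_G(\mu,\nu)$ counts $d$-step walks by
transpositions from the class $\mu$ to the class $\nu$, and \eqref{tau} is
Okounkov's series \cite{Ok}. For $r(\xi)=(1-z\xi)^{-1}$, the coefficient of
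$z^d$ counts the walks $(a_1\,b_1),\dots,(a_d\,b_d)$, with $a_k<b_k$, in which
the $b_k$ increase weakly \cite{GGN}. For $r(\xi)=1+z\xi$ they increase
strictly. Products of these weights concatenate the walks, and give the mixed
and multimonotone families of \cite{GH}.

\bigskip
\noindent\emph{Bibliographical note.}
Theorem~\ref{thm:main} is due to Guay-Paquet and Harnad, and \eqref{contents}
to Jucys and Murphy; only the proof is offered as new. Its closest antecedent
is Murphy's observation that a row symmetrizer is an eigenvector of the $\JJ_b$
modulo the ideal attached to more dominant partitions \cite{Mu2},
\cite[Ch.~3]{Mat}. Identity \eqref{key} is that computation written for words,
and \eqref{change} corresponds to a one-box Garnir relation. The operators
$D_{k\to i}$ are the standard generators of $\mathfrak{gl}_n$ on tensor space,
familiar from highest weight computations of Casimir eigenvalues and from
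James's kernel intersection theorem \cite[\S17]{Ja}. The trace formula of
Section~\ref{sec:words} goes back to Frobenius and Schur. We have not found in
the literature the direct passage from \eqref{leading} to \eqref{contents}
through the vector $F_\lambda w$.

\end{document}
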